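# Explicit and near-optimal superlinear rates for asynchronous quasi-Newton methods

Claude

*Autonomous unpublished manuscript*

## Abstract

Soori et al. proved that the asynchronous method DAve-QN converges locally and superlinearly, without a rate. We prove three results under their assumptions on the objective.

1. The unchanged method has error $(c/\sqrt m)^m$ after $m$ epochs. Neither $c$ nor the neighbourhood of convergence depends on the delays or on the number of workers. The same holds for the incremental method IQN, whose explicit rate was an open question.
2. A new asynchronous method, with the same order of cost per message, converges from every starting point under arbitrary delays. In dimension $p$ its error decreases doubly exponentially, with order $\tau_p$ per epoch, where $\tau_p^{p+1}=\tau_p^p+1$.
3. No deterministic method using one gradient per message can guarantee an order above $\tau_{p-1}$.

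Consequently, as $\varepsilon\to0$, the new method reaches accuracy $\varepsilon$ in a number of epochs that is optimal up to a factor $p/(p-1)$.

## 1. Setting

Norms are Euclidean or operator norms, and $\|\cdot\|_F$ is the Frobenius norm. Fix $0<\mu<L$ and $M>0$, and put $\kappa=L/\mu$. Worker $i\in\{1,\dots,n\}$ holds a $C^1$ map $F_i:\mathbb R^p\to\mathbb R^p$ such that, for all $x,y,v$,

$$
\langle F_i'(x)v,v\rangle\ge\mu\|v\|^2,\qquad \|F_i'(x)\|\le L,\qquad \|F_i'(x)-F_i'(y)\|\le M\|x-y\|. \tag{1}
$$

We seek the unique zero $x^*$ of $F=\frac1n\sum_iF_i$. The main case is **minimization**, where $F_i=\nabla f_i$ and (1) is Assumptions 1 and 2 of [1]. We call the general case **equations**. Arithmetic is exact.

**Schedules.** At time $0$ all workers receive $x^0$, and, as in [1], the master knows the values $F_i(x^0)$. At each time $t\ge1$, one worker $i_t$ reports on an earlier iterate $x^{a(t)}$, and the master computes $x^t$.

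Let $t_1<t_2<\cdots$ be the report times of any one worker, and put $t_0=0$. We assume only that this sequence is infinite and that

$$
t_{k-1}\le a(t_k)<t_k. \tag{2}
$$

The master/worker protocol of [1] is the case $a(t_k)=t_{k-1}$. Incremental methods have $a(t)=t-1$ and a cyclic order. No bound on the delays is assumed.

**Epochs.** Put $T_0=0$. Let $T_{m+1}$ be the first time by which every worker has made a report with $a(t)\ge T_m$. These are the epochs of [1], numbered from zero. For cyclic incremental methods, $T_m=mn$. The error in epoch $m$ is

$$
E_m=\max_{T_m\le t<T_{m+1}}\|x^t-x^*\|.
$$

Let $a_i(t)$ be the index of the iterate in worker $i$'s latest report up to time $t$, or $0$ if there is no such report. By (2), $a_i(t)$ is nondecreasing in $t$, so

$$
t\ge T_{m+1}\quad\Longrightarrow\quad a_i(t)\ge T_m\ \text{ for all } i. \tag{3}
$$

The **order** of a convergent run is $\liminf_m(\ln(1/E_m))^{1/m}$. For an integer $q\ge0$, let $\tau_q\in(1,2]$ be the root of $\tau^{q+1}=\tau^q+1$.

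## 2. Best previous results

**Asynchronous methods.** DAve-QN [1] uses one gradient, $O(p)$ communication and $O(p^2)$ arithmetic per report. The main theorem of [1] states that $E_{m+1}/E_m\to0$ if the initial point and matrices are accurate enough. It gives no rate. The radius chosen in its proof (Lemma 3 there) is inversely proportional to the length of the longest epoch.

**Incremental methods.** IQN [2] also has only an asymptotic guarantee. Liu, Luo and Low [5, Table 1] record its explicit rate as unknown.

Explicit rates are known for modified methods. After $m$ passes, the bound is $(1-1/(p\kappa))^{\Theta(m^2)}$ in [3, 4], and $(1-k/p)^{\Theta(m^2)}$ for the rank-$k$ method of [5], where $k<p$. These results are local, assume a cyclic order, and use Hessian information. Their bounds have order $1$.

**Sequential methods.** A master can simulate a sequential method at one gradient per epoch, so these methods are also competitors.

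- BFGS has local rates of the form $(c/k)^{k/2}$ [6, 7]. Global quasi-Newton bounds of the form $\exp(-\Theta(k\log k))$ appear in [8] and, most recently, in [9].
- The classical $(p+1)$-point secant method has local order $\tau_p$, *provided* its iterates stay uniformly in general position [10, Ch. 11].
- Griewank, Schlenkrich and Walther [12] obtain local order $\tau_p$ without that proviso, using an adjoint update that requires products with $F'$.
- Finite-difference methods also avoid the proviso [13]. Shamanskii's has order $\max_k(k+1)^{1/(p+k)}$ per evaluation. This is smaller than $\tau_p$, although both are $1+(1+o(1))\ln p/p$.

The number $\tau_p$ has long been regarded as the best possible order for equations; see [11, 12]. Order barriers in one dimension are proved in [14]. I know of no comparable dimension-dependent barrier covering all deterministic methods for minimization, where a method can exploit function values and the symmetry of the Hessian.

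## 3. New results

### The unchanged algorithm

In DAve-QN and IQN, worker $i$ stores $z_i^t=x^{a_i(t)}$ and a positive definite matrix $B_i^t$. When its point changes by $s\ne0$ and its gradient by $y$, it performs the BFGS update

$$
B_+=B+\frac{yy^\top}{y^\top s}-\frac{Bss^\top B}{s^\top Bs}.
$$

If $s=0$, the matrix is kept. For $t\ge1$, the iterate $x^t$ is the zero of $\sum_i\ell_i^t$, where

$$
\ell_i^t(x)=\nabla f_i(z_i^t)+B_i^t(x-z_i^t);
$$

see [1, Lemma 1]. For positive definite $B$ and $J$, put $\sigma(B,J)=\|J^{1/2}B^{-1}J^{1/2}-I\|_F$.

**Theorem 1.** *Consider minimization. Put $\Delta=\|x^0-x^*\|$ and*

$$
\delta=\max_i\sigma\big(B_i^0,\nabla^2f_i(x^*)\big)+\frac{4\sqrt p\,M\Delta}{\mu}.
$$

*Suppose $\kappa\delta\le1/20$. Then for every schedule there are numbers $\vartheta_m\ge0$ with*

$$
E_m\le\vartheta_mE_{m-1},\qquad \sum_{m\ge1}\vartheta_m^2\le(6\kappa\delta)^2.
$$

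*Moreover, for all $m\ge1$,*

$$
E_m\le\Big(\frac{6\kappa\delta}{\sqrt m}\Big)^m\Delta.
$$

Thus the ratios that tend to zero in [1] are square summable, uniformly over all schedules.

### A global method with a doubly exponential rate

We allow $b$ evaluations of $F_i$ per report, where $1\le b\le p$, and put $q=\lfloor p/b\rfloor$. The setting of [1] is $b=1$, $q=p$.

Define

$$
(\gamma,\varrho)=\Big(\frac2{L+\mu},\frac{\kappa-1}{\kappa+1}\Big)\ \text{ for minimization},\qquad
(\gamma,\varrho)=\Big(\frac{\mu}{L^2},\sqrt{1-\kappa^{-2}}\Big)\ \text{ for equations}.
$$

By (1), each map $x\mapsto x-\gamma F_i(x)$ is $\varrho$-Lipschitz. Assume $F(x^0)\ne0$, and put

$$
C=\frac{36p^3M}{\mu},\qquad R^0=\frac{\|F(x^0)\|}{\mu},\qquad m_0=\min\Big\{m\ge0:\varrho^mR^0\le\frac1{2C}\Big\}.
$$

For minimization, $m_0\le\lceil\frac\kappa2\max\{0,\ln(2CR^0)\}\rceil$.

**Theorem 2.** *The method of Section 5 uses at most $b$ evaluations, $O(bp)$ communication and $O(bp^2)$ arithmetic per report. For every $x^0$ and every schedule, for both minimization and equations,*

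$$
E_m\le\max\Big\{\varrho^mR^0,\frac1{2C}\Big\}\quad(m\ge0),\qquad
E_m\le\frac1C\,2^{-\tau_q^{\,m-m_0-q}}\quad(m\ge m_0).
$$

The number $\tau_p$ is classical. The new point is that it is attained globally and asynchronously, with one gradient per report and no hypothesis on the iterates. The second bound is eventually smaller than every bound in [3–9] quoted above.

### A lower bound

A **$b$-method** is any deterministic method that learns about $F_i$ only through the initial evaluation at $x^0$ and through evaluations at up to $b$ points per report of worker $i$. The points of one report are chosen before any of them is evaluated. For minimization, each evaluation also returns $f_i$. Memory, arithmetic and message size are unrestricted.

**Theorem 3.** *Let $\nu=q-1$ for minimization and $\nu=q$ for equations. There are constants $c>0$ and $\theta_0\in(0,1)$, depending only on $n,\mu,L,M$, and a periodic master/worker schedule with the following property. For every $b$-method, every $x^0$ and every $\theta\in(0,\theta_0]$, some instance satisfying (1) has $\|x^0-x^*\|\le c\theta$ and*

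$$
E_m\ge c\,\theta^{\,\tau_\nu^{\,m+2\nu+2}}\qquad\text{for all }m\ge0.
$$

**Corollary 4.** *The best order that a $b$-method can guarantee is exactly $\tau_q$ for equations, and lies in $[\tau_q,\tau_{q-1}]$ for minimization.*

*For minimization with $b=1$ and $p\ge2$, fix $n,\mu,L,M$ and a positive bound on $\|x^0-x^*\|$. Let $N(\varepsilon)$ be the optimal worst-case number of epochs needed to reach $E_m\le\varepsilon$. As $\varepsilon\to0$,*

$$
\Big(1-\frac1p\Big)\frac{\ln\ln(1/\varepsilon)}{\ln\tau_p}-O(1)\ \le\ N(\varepsilon)\ \le\ \frac{\ln\ln(1/\varepsilon)}{\ln\tau_p}+O(1).
$$

*Here $1/\ln\tau_p\sim p/\ln p$ as $p\to\infty$.*

## 4. Proof of Theorem 1

Bounded deterioration of BFGS matrices goes back to [15]. Summing squared errors and applying the AM–GM inequality follows [6, 7]. To remove the delays, we charge the deterioration to the *length of the master's path*. This length stays bounded however often a fast worker reports.

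Put $\eta=\frac65\kappa\delta$. Then $\eta\le\frac1{10}$, and $\eta\ge\kappa\delta(1+\delta)/(1-\delta)^2$ because $\delta\le\frac1{20}$.

If $\mu I\preceq J\preceq LI$ and $\sigma(B,J)\le\delta$, then

$$
B\succeq\frac{\mu}{1+\delta}I,\qquad \|B-J\|\le\frac{L\,\sigma(B,J)}{1-\delta}. \tag{4}
$$

The matrices $J^{1/2}B^{-1}J^{1/2}$ and $B^{-1/2}JB^{-1/2}$ have the same eigenvalues. Hence $\sigma(B,J)=\|B^{-1/2}(J-B)B^{-1/2}\|_F$, and so

$$
\sigma(B,\tilde J)\le\sigma(B,J)+\sqrt p\,\|B^{-1}\|\,\|\tilde J-J\|. \tag{5}
$$

**Lemma 5.** *Suppose worker $i$ starts from $B_0=B_i^0$ and updates along points $z_0=x^0,z_1,\dots,z_K$ with $\sum_k\|z_k-z_{k-1}\|\le2\Delta$. Then its matrices satisfy*

$$
B_k\succeq\frac\mu{1+\delta}I,\qquad \sum_{k=1}^K\Big(\frac{1+\delta}\mu\|B_k-B_{k-1}\|\Big)^2\le\eta^2.
$$

*Proof.* Put $s_k=z_k-z_{k-1}$ and $J_0=\nabla^2f_i(x^*)$. For $k\ge1$, let $J_k$ be the mean of $\nabla^2f_i$ over the segment $[z_{k-1},z_k]$, so that the gradient difference is $J_ks_k$. The matrix $J_k$ is within $M\|s_k\|/2$ of the Hessian at either endpoint. Therefore

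$$
\sum_k\|J_k-J_{k-1}\|\le M\Delta+M\sum_k\|s_k\|\le3M\Delta.
$$

Define

$$
\sigma_k=\sigma(B_k,J_k),\quad \hat\sigma_k=\sigma(B_{k-1},J_k),\quad \epsilon_k=\frac{4\sqrt p}{3\mu}\|J_k-J_{k-1}\|,\quad S_k=\sigma_0+\sum_{j=1}^k\epsilon_j.
$$

Then $S_k\le\delta$ for all $k$.

Let $X_k=J_k^{1/2}B_{k-1}^{-1}J_k^{1/2}-I$. Let $P_k$ be the orthogonal projector onto $(J_k^{1/2}s_k)^\perp$, so $P_k=I$ if $s_k=0$. The inverse BFGS formula

$$
B_+^{-1}=\Big(I-\frac{sy^\top}{y^\top s}\Big)B^{-1}\Big(I-\frac{ys^\top}{y^\top s}\Big)+\frac{ss^\top}{y^\top s}
$$

gives $J_k^{1/2}B_k^{-1}J_k^{1/2}-I=P_kX_kP_k$. The map $X\mapsto P_kXP_k$ is an orthogonal projection for the Frobenius inner product, so

$$
\|X_k-P_kX_kP_k\|_F^2=\hat\sigma_k^2-\sigma_k^2. \tag{6}
$$

By (4), (5), (6) and induction on $k$,

$$
\sigma_k\le\hat\sigma_k\le\sigma_{k-1}+\epsilon_k\le S_k\le\delta.
$$

Together with (4), this proves the first claim. It also gives $\hat\sigma_k^2-\sigma_{k-1}^2\le S_k^2-S_{k-1}^2$, and hence

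$$
\sum_{k=1}^K(\hat\sigma_k^2-\sigma_k^2)\le\sigma_0^2+\sum_{k=1}^K(\hat\sigma_k^2-\sigma_{k-1}^2)\le S_K^2\le\delta^2.
$$

Finally,

$$
\|B_k-B_{k-1}\|\le L\big\|(I+P_kX_kP_k)^{-1}-(I+X_k)^{-1}\big\|\le\frac{L}{(1-\delta)^2}\|X_k-P_kX_kP_k\|_F.
$$

Squaring, summing and using (6) proves the second claim. ∎

**Step 1: the master's step.** Let $t\ge2$ and $i=i_t$. By the secant equation, $\ell_i^t$ and $\ell_i^{t-1}$ agree at $z_i^{t-1}$. Their difference is therefore $(B_i^t-B_i^{t-1})(x-z_i^{t-1})$. Since $x^t$ and $x^{t-1}$ are the zeros of the summed models,

$$
\Big(\sum_jB_j^t\Big)(x^t-x^{t-1})=-(B_i^t-B_i^{t-1})(x^{t-1}-z_i^{t-1}).
$$

Put

$$
d_t=\|x^t-x^{t-1}\|,\qquad \zeta_t=\frac{1+\delta}\mu\|B_{i_t}^t-B_{i_t}^{t-1}\|,\qquad W_t=\{u\in\mathbb Z:a_{i_t}(t-1)<u\le t-1\}.
$$

Whenever Lemma 5 applies to all workers up to time $t$, we obtain

$$
d_t\le\frac{\zeta_t}n\|x^{t-1}-z_{i_t}^{t-1}\|\le\frac{\zeta_t}n\sum_{u\in W_t}d_u. \tag{7}
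$$

For the report times $t_k$ of one worker, (2) gives $W_{t_k}\subset(t_{k-2},t_k]$, where $t_{-1}=0$. This yields the following overlap property:

$(\ast)$ For each worker, every integer lies in at most two of that worker's sets $W_t$.

**Step 2: the path has length at most $2\Delta$.** The first report has $s=0$. Hence $\bar B(x^1-x^*)=(\bar B-\bar J)(x^0-x^*)$, where $\bar B=\frac1n\sum_iB_i^0$ and $\bar J$ is the mean of $F'$ over $[x^*,x^0]$. By (4) and the definition of $\delta$,

$$
\|\bar B-\bar J\|\le\|\bar B-F'(x^*)\|+\frac{M\Delta}2\le\frac{L\delta}{1-\delta}.
$$

Thus $\|x^1-x^*\|\le\eta\Delta$ and $d_1\le(1+\eta)\Delta$.

Suppose $\sum_{u<t}d_u\le2\Delta$. Up to time $t$, each worker has used points from $x^0,\dots,x^{t-1}$ in nondecreasing order of index. So Lemma 5 applies up to time $t$. By (7) and $(\ast)$,

$$
\sum_{u=2}^td_u\le2\eta\sum_{u<t}d_u\le4\eta\Delta.
$$

Therefore $\sum_{u\le t}d_u\le(1+5\eta)\Delta\le2\Delta$. By induction, Lemma 5 and (7) hold at all times.

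In particular, $x^t$ converges, and every $z_i^t$ has the same limit. The matrices are bounded by (4), so $\sum_i\ell_i^t(x^t)=0$ shows that the limit is $x^*$. For $t\ge1$ we get $\|x^t-x^*\|\le\sum_{u\ge2}d_u\le4\eta\Delta$. Hence $E_0=\Delta$.

**Step 3: contraction over epochs.** Define

$$
\Lambda_m=\sum_{T_m<t\le T_{m+1}}d_t,\qquad \beta_m=\frac1n\sum_{i=1}^n\max\{\zeta_t:T_m<t\le T_{m+1},\ i_t=i\}.
$$

By Jensen's inequality and Lemma 5, $\sum_m\beta_m^2\le\eta^2$. In particular, $\beta_m\le\frac1{10}$.

Let $m\ge1$ and $T_m<t\le T_{m+1}$. By (3), $W_t\subset(T_{m-1},T_{m+1}]$. Summing (7) and using $(\ast)$ gives $\Lambda_m\le2\beta_m(\Lambda_{m-1}+\Lambda_m)$, so $\Lambda_m\le\Lambda_{m-1}/4$. It follows that

$$
E_m\le\sum_{k\ge m}\Lambda_k\le\tfrac43\Lambda_m. \tag{8}
$$

We now estimate the same sum in a second way. If $T_m\notin W_t$, then $W_t\subset(T_m,T_{m+1}]$. If $T_m\in W_t$, then $z_{i_t}^{t-1}$ is an iterate of epoch $m-1$, so it is within $E_m+E_{m-1}$ of $x^{T_m}$. In both cases,

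$$
\|x^{t-1}-z_{i_t}^{t-1}\|\le\sum_{u\in W_t,\ u>T_m}d_u+\mathbf 1[T_m\in W_t]\,(E_m+E_{m-1}).
$$

By (7), $(\ast)$ and (8),

$$
\Lambda_m\le2\beta_m(\Lambda_m+E_m+E_{m-1})\le\tfrac7{15}\Lambda_m+2\beta_mE_{m-1}.
$$

Hence $\Lambda_m\le\frac{15}4\beta_mE_{m-1}$, and (8) gives $E_m\le5\beta_mE_{m-1}$.

Take $\vartheta_m=5\beta_m$. Then $\sum_m\vartheta_m^2\le25\eta^2=(6\kappa\delta)^2$. By AM–GM, $\prod_{k=1}^m\vartheta_k\le(6\kappa\delta/\sqrt m)^m$. ∎

## 5. The new method and the proof of Theorem 2

The master sends an error bound $R$ with each iterate. A worker evaluates $F_i$ at a point displaced from the iterate by $2pR$, cycling through the vertex directions of a regular simplex. Its last $p+1$ points then surround $x^*$, even though their distances from $x^*$ differ greatly.

Refreshing one direction at a time is an old idea [16], and [9] combines it with error certificates. Those methods spend an additional evaluation on the probe. Here the displaced evaluation is the only one.

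### 5.1 Interpolation on a simplex with unequal scales

Fix unit vectors $v_0,\dots,v_p$ with $\langle v_j,v_l\rangle=-1/p$ for $j\ne l$. They satisfy

$$
\sum_jv_j=0,\qquad \sum_jv_jv_j^\top=\frac{p+1}pI. \tag{9}
$$

**Lemma 6.** *For $j=0,\dots,p$, let $r_j>0$, $\|x_j-x^*\|\le r_j$ and $z_j=x_j+2pr_jv_j$. Put $r^+=\max_jr_j$ and $r^-=\min_jr_j$. Then the points $z_j$ are affinely independent. The affine map $\ell$ that interpolates $F_i$ at them satisfies*

$$
\|\ell(x^*)-F_i(x^*)\|\le18p^3M\,r^+r^-,\qquad \|\ell'-F_i'(x^*)\|\le18p^2M\,r^+.
$$

*Proof.* Put $h_j=2pr_j$ and $h^\pm=2pr^\pm$. Write $z_j-x^*=h_jw_j$, where $w_j=v_j+e_j$ and $\|e_j\|\le1/(2p)$.

Consider the matrix with entries

$$
P_{jl}=\frac{1-p\langle v_j,e_l\rangle}{p+1}\ge\frac1{2(p+1)}.
$$

By (9), its columns sum to one and $\sum_jP_{jl}v_j=-e_l$. Let $\omega=P\omega$ be a stationary probability vector. Then $\sum_j\omega_jv_j=-\sum_l\omega_le_l$, so

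$$
\sum_j\omega_jw_j=0,\qquad \omega_j\ge\frac1{2(p+1)}. \tag{10}
$$

Suppose an affine map $x\mapsto g+D(x-x^*)$ has norm at most $Kh_j^2$ at each $z_j$. Dividing by $h_j$ gives

$$
\|g/h_j+Dw_j\|\le Kh^+.
$$

Averaging these vectors with weights $\omega_j$ and using (10), we get $\|g\|\sum_j\omega_j/h_j\le Kh^+$. This implies both

$$
\|g\|\le2(p+1)Kh^+h^- \tag{11}
$$

and $\sum_j\omega_j\|Dw_j\|\le2Kh^+$. By (10), the latter gives $\sum_j\|Dw_j\|\le4(p+1)Kh^+$. Now (9) yields

$$
\|D\|\le\frac p{p+1}\sum_j\|Dv_j\|\le\frac p{p+1}\sum_j\Big(\|Dw_j\|+\frac{\|D\|}{2p}\Big)\le4pKh^++\frac{\|D\|}2.
$$

Therefore

$$
\|D\|\le8pKh^+. \tag{12}
$$

With $K=0$, (11) and (12) show that an affine map vanishing at all the $z_j$ is zero. So the points are affinely independent.

Now apply (11) and (12) to the map $\ell(x)-F_i(x^*)-F_i'(x^*)(x-x^*)$. By Taylor's theorem and $\|w_j\|\le3/2$, we may take $K=9M/8$. Using $p+1\le2p$ gives the stated bounds. ∎

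### 5.2 The method

The master maintains a pair $(x^t,R^t)$, starting from $(x^0,R^0)$. It answers every report immediately with its current pair. Let $t_*$ be the first time at which $R^t\le1/(2C)$.

**Phase I.** This is the averaged gradient method of [17], with an error bound attached. Worker $i$ stores the last pair $(z_i,R_i)$ that it processed, initially $(x^0,R^0)$.

On receiving a pair with $R>1/(2C)$, the worker stores it and reports the changes in $z_i-\gamma F_i(z_i)$ and $R_i$. For $1\le t\le t_*$, the master sets

$$
x^t=\frac1n\sum_i\big(z_i-\gamma F_i(z_i)\big),\qquad R^t=\frac\varrho n\sum_iR_i. \tag{13}
$$

Phase I reports arriving after $t_*$ leave the master's pair unchanged.

**Phase II, worker $i$.** On its first pair $(x,R)$ with $R\le1/(2C)$, the worker initializes its nodes $z_j=x+2pRv_j$, their radii $r_j=R$ for $0\le j\le p$, and its affine model $\ell_i=0$. This needs no evaluation.

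On every pair with $R\le1/(2C)$, including the first, it does the following for the next $b$ indices $j$ in cyclic order modulo $p+1$.

1. Reset $z_j\leftarrow x+2pRv_j$ and $r_j\leftarrow R$, and evaluate $F_i(z_j)$.
2. Let $\pi_j$ be the scalar affine function equal to $1$ at $z_j$ and to $0$ at the other current nodes. Update
$$
\ell_i\leftarrow\ell_i+\big(F_i(z_j)-\ell_i(z_j)\big)\pi_j.
$$

It reports these $b$ corrections in factored form. It also reports $r_i^+r_i^-$, the product of its largest and smallest current radii.

**Phase II, master.** The master accumulates the corrections. It keeps the pair $(x^{t_*},R^{t_*})$ until every worker has made $q+1$ Phase II reports. From that moment on, at every report, it sets

$$
x^t=\text{the zero of }\sum_i\ell_i,\qquad R^t=\frac Cn\sum_ir_i^+r_i^-. \tag{14}
$$

In (13) and (14), all quantities are those most recently reported.

### 5.3 Proof of Theorem 2

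**The error bound is valid.** We show by induction on $t$ that the method is well defined, that $R^t$ is positive and nonincreasing, and that $\|x^t-x^*\|\le R^t$. At $t=0$ this follows from (1).

In Phase I, the error bound follows from the identity $x^*=\frac1n\sum_i(x^*-\gamma F_i(x^*))$ and the $\varrho$-Lipschitz property. Also $R^1=\varrho R^0$. After that, each $R_i$ can only decrease, because each worker processes pairs in order of their index.

In Phase II, every node comes from an earlier valid pair. By Lemma 6, each worker's nodes are affinely independent after every replacement, so $\pi_j$ exists.

Each correction makes $\ell_i$ exact at the new node and preserves its values at the other nodes. Since $(q+1)b\ge p+1$, the model $\ell_i$ interpolates $F_i$ at all nodes once the worker has made $q+1$ Phase II reports. From then on, all its nodes come from its last $q+1$ reports.

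Suppose (14) is used, and let $\bar\ell=\frac1n\sum_i\ell_i$. All radii are at most $1/(2C)$, so Lemma 6 gives

$$
\|\bar\ell'-F'(x^*)\|\le\frac{18p^2M}{2C}\le\frac\mu2.
$$

Thus $\bar\ell'$ is invertible and $\|(\bar\ell')^{-1}\|\le2/\mu$. Since $F(x^*)=0$, Lemma 6 also gives

$$
\|x^t-x^*\|\le\frac2\mu\|\bar\ell(x^*)\|\le\frac{36p^3M}{\mu}\cdot\frac1n\sum_ir_i^+r_i^-=R^t.
$$

The first value of $R^t$ produced by (14) is at most $C(R^{t_*})^2<R^{t_*}$. Later reports replace radii by smaller or equal ones, which cannot increase $r_i^+$ or $r_i^-$. This completes the induction.

**The rate.** Put $\mathcal R_m=R^{T_m}$, so that $E_m\le\mathcal R_m$. If $T_{m+1}\le t_*$, then (3) and (13) give $\mathcal R_{m+1}\le\varrho\mathcal R_m$. This proves the first bound of the theorem and shows that $t_*\le T_{m_0}$.

Let $m\ge m_0+q$. For each $k\in\{m-q,\dots,m\}$, every worker makes a report in $(T_k,T_{k+1}]$ on a pair of index at least $T_k$. So at time $T_{m+1}$, its last $q+1$ reports concern pairs of index at least $T_{m-q}\ge t_*$. Its last report concerns a pair of index at least $T_m$.

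Hence (14) is in force at time $T_{m+1}$, with $r_i^+\le\mathcal R_{m-q}$ and $r_i^-\le\mathcal R_m$. Therefore

$$
\mathcal R_{m+1}\le C\,\mathcal R_m\mathcal R_{m-q}.
$$

Put $u_m=-\log_2(C\mathcal R_m)$. Then $u_m\ge1$ for $m\ge m_0$, and $u_{m+1}\ge u_m+u_{m-q}$ for $m\ge m_0+q$. Since $\tau_q^{k+1}=\tau_q^k+\tau_q^{k-q}$, induction gives $u_m\ge\tau_q^{m-m_0-q}$ for all $m\ge m_0$. This is the second bound.

**The cost.** A Phase I report needs $O(p)$ arithmetic and communication. In Phase II, each correction consists of $2p+1$ numbers.

The worker stores all the functions $\pi_j$. At initialization they are

$$
\pi_j(y)=\frac1{p+1}\Big(1+\frac{\langle v_j,y-x\rangle}{2R}\Big).
$$

When node $j$ moves to $z$, the worker sets $\pi_j\leftarrow\pi_j/\pi_j(z)$, and then $\pi_l\leftarrow\pi_l-\pi_l(z)\pi_j$ for $l\ne j$. The divisor is nonzero by affine independence. This takes $O(p^2)$ operations.

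The master keeps a QR factorization of $\sum_i\ell_i'$, starting from the zero matrix. A rank-one change can be incorporated in $O(p^2)$ operations by Givens rotations, whether or not the matrix is singular [18]. Solving (14) then takes $O(p^2)$ operations. ∎

**Remark.** Phase II needs only one valid pair with $R\le1/(2C)$. For minimization, the master may obtain it by running Nesterov's accelerated method [19] at one step per epoch. The second bound of Theorem 2 then holds with $m_0=O(\sqrt\kappa\,\ln(2+\kappa CR^0))$.

## 6. Proof of Theorem 3

We construct a resisting oracle in the sense of [20], by adding localized corrections to a quadratic. Such corrections were used in [21] to build a counterexample for BFGS specifically.

Each of our corrections preserves all past answers. It also keeps the solution away from a hyperplane through the most recent queries, which leaves room for the next correction.

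First consider a sequential deterministic procedure. In round $k\ge1$ it queries a map $\Phi$ on a set $X_k$ of at most $b$ points. For minimization, $\Phi=\nabla\phi$, and the values of $\phi$ are returned too. After $k\ge0$ rounds it outputs a point $\hat x_k$.

**Proposition 7.** *There is an absolute constant $A$ with the following property. Let $0<\theta\le\min\{\frac1{100},\frac1{4A}\}$, and put $r_k=\theta^{\tau_\nu^{k+2\nu}}$ for $k\in\mathbb Z$. For every such procedure there is a $C^1$ map $\Phi$, which is a gradient in the minimization case, such that:*

- *$\|\Phi'-I\|\le A\theta$ everywhere, and $\Phi'$ is $A$-Lipschitz;*
- *the zero $y^*$ of $\Phi$ satisfies $\|y^*\|\le\theta/20$, and $\|\hat x_k-y^*\|\ge r_{k+1}/2$ for all $k\ge0$.*

*Proof.* The equation for $\tau_\nu$ gives $r_{k+1}=r_kr_{k-\nu}$. In particular, $r_{k+1}\le\theta r_k$ for $k\ge-\nu$. For $k\ge0$ put $\rho_k=r_{k-\nu}/2$. Then

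$$
r_{k+1}=2r_k\rho_k,\qquad r_k\le2\rho_k,\qquad \rho_{k+1}\le\theta\rho_k,\qquad \sum_{k\ge0}\rho_k\le\theta,\qquad \sum_{j>k}4r_j\le\frac{r_k}{20}. \tag{15}
$$

Let $Q_k$ be the affine hull of the sets $X_j$ with $j\ge1$ and $k-\nu<j\le k$. It may be empty, and the distance to the empty set is $\infty$.

Start from $\Phi_0(x)=x$, with potential $\|x\|^2/2$ and zero $y_0=0$. We construct maps $\Phi_k$ with zeros $y_k$ such that, for $k\ge1$:

- **(a)** $\Phi_k$, and its potential in the minimization case, agree with the answers in rounds $1,\dots,k$;
- **(b)** $\|y_k-y_{k-1}\|\le4r_k$;
- **(c)** $y_k$ is at distance at least $r_k$ from $X_k\cup Q_k\cup\{\hat x_{k-1}\}$.

Suppose stage $k\ge0$ is complete. By (b), (c) and (15), $\operatorname{dist}(y_k,X_j)\ge r_j/2$ for $1\le j\le k$. For $j\le k-\nu$, this is at least $\rho_k$. Hence

$$
\text{every past query lies in }Q_k\text{ or at distance at least }\rho_k\text{ from }y_k. \tag{16}
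$$

**Step 1: a hyperplane.** The answers so far determine $\hat x_k$ and $X_{k+1}$. The sets $X_j$ with $j\ge1$ and $k+2-q\le j\le k+1$ contain at most $qb\le p$ points in total. Choose an affine hyperplane $\Pi$ containing them, and let $u$ be its unit normal.

Then $X_{k+1}\cup Q_{k+1}\subset\Pi$. For minimization we have $\nu=q-1$, so also $Q_k\subset\Pi$.

**Step 2: a correction that past queries cannot see.** Fix a smooth function $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[1,\infty)$. Put

$$
\chi(x)=\psi\big(\|x-y_k\|^2/\rho_k^2\big),\qquad d=\operatorname{dist}(y_k,Q_k)\ge r_k.
$$

If $d\ge\rho_k$, define $G_k=\nabla g_k$, where

$$
g_k(x)=3r_{k+1}\,\chi(x)\,\langle u,x-y_k\rangle.
$$

If $d<\rho_k$, let $z$ be the projection of $y_k$ onto $Q_k$, and put $w=(y_k-z)/d$. For equations, define

$$
G_k(x)=\frac{3r_{k+1}}d\,\chi(x)\,\langle w,x-z\rangle\,u.
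$$

For minimization, define $G_k=\nabla g_k$, where

$$
g_k(x)=\frac{3r_{k+1}}{2d}\,\chi(x)\,\langle x-z,S(x-z)\rangle,\qquad S=uw^\top+wu^\top-\langle u,w\rangle ww^\top.
$$

The matrix $S$ is symmetric, with $Sw=u$ and $\|S\|\le3$. Both $u$ and $w$ are orthogonal to $Q_k-z$, so $S(x-z)=0$ for $x\in Q_k$.

In every case,

$$
G_k(y_k)=3r_{k+1}u. \tag{17}
$$

By (16), $G_k$ vanishes at all past queries, and so does $g_k$ whenever it is defined.

To bound derivatives, substitute $x=y_k+\rho_k\xi$. By (15),

$$
\frac{3r_{k+1}}{\rho_k^2}\le12,\qquad \frac{3r_{k+1}}{d\rho_k}\le6.
$$

When $d<\rho_k$, we also have $(x-z)/\rho_k=\xi+(d/\rho_k)w$ with $d/\rho_k<1$. Thus $g_k/\rho_k^3$, or $G_k/\rho_k^2$ in the non-gradient case, equals $\psi(\|\xi\|^2)$ times a polynomial of degree at most two. The homogeneous parts of this polynomial have norms bounded by an absolute constant. So there is an absolute constant $A$, independent of the dimension, with

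$$
|g_k|\le A\rho_k^3,\qquad \|G_k\|\le A\rho_k^2,\qquad \|G_k'\|\le A\rho_k,\qquad \|G_k''\|\le A. \tag{18}
$$

Moreover, $G_k$ is affine on the ball of radius $\rho_k/2$ about $y_k$. Hence $G_k''$ is supported in the shell

$$
\Sigma_k=\{x:\rho_k/2\le\|x-y_k\|\le\rho_k\}.
$$

**Step 3: choosing a sign.** For $s\in\{-1,0,1\}$, consider $\Phi_k+sG_k$. By (15) and (18), its derivative is within $A\theta\le1/4$ of $I$ everywhere. It therefore has a unique zero $y^{(s)}$, and $y^{(0)}=y_k$.

For $s=\pm1$, let $J$ be the mean derivative of this map over $[y^{(s)},y_k]$. By (17),

$$
y_k-y^{(s)}=3s\,r_{k+1}J^{-1}u.
$$

Since $\|J^{-1}-I\|\le1/3$,

$$
\|y^{(s)}-y_k\|\le4r_{k+1},\qquad s\,\langle u,y_k-y^{(s)}\rangle\ge2r_{k+1}.
$$

So the three numbers $\langle u,y^{(s)}\rangle$ are pairwise at least $2r_{k+1}$ apart. At most one of the three zeros is at distance less than $r_{k+1}$ from $\Pi$. At most one is at distance less than $r_{k+1}$ from $\hat x_k$.

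Choose $s_k$ so that neither happens. Put $\Phi_{k+1}=\Phi_k+s_kG_k$ and $y_{k+1}=y^{(s_k)}$. For minimization, add $s_kg_k$ to the potential. Answer round $k+1$ accordingly. Then (a), (b) and (c) hold at stage $k+1$.

**Step 4: the limit.** For $l>k$, (b) and (15) give

$$
\|y_l-y_k\|+\rho_l\le\frac{\rho_k}{10}+\frac{\rho_k}{100}<\frac{\rho_k}2.
$$

So the shells $\Sigma_k$ are pairwise disjoint, and $\|\Phi_k''\|\le A$ for every $k$.

By (18), the maps $\Phi_k$, their derivatives and, for minimization, their potentials converge uniformly. The limit $\Phi$ satisfies $\|\Phi'-I\|\le A\theta$, and $\Phi'$ is $A$-Lipschitz. It agrees with every answer given, so the procedure run on $\Phi$ produces exactly the queries and outputs above.

The zero of $\Phi$ is $y^*=\lim_ky_k$, and $\|y^*-y_k\|\le r_k/20$ for all $k\ge0$. Taking $k=0$ gives $\|y^*\|\le\theta/20$. By (c),

$$
\|\hat x_k-y^*\|\ge r_{k+1}-\frac{r_{k+1}}{20}\ge\frac{r_{k+1}}2.\qquad ∎
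$$

**Proof of Theorem 3.** Put

$$
\lambda=\frac{L+\mu}2,\qquad \alpha=\frac{n\lambda A}M,\qquad c=\frac\alpha2,\qquad \theta_0=\min\Big\{\frac1{100},\frac1{4A},\frac{L-\mu}{2n\lambda A}\Big\}.
$$

Given $\Phi$ as in Proposition 7, write $\xi=(x-x^0)/\alpha$ and define

$$
F_1(x)=\lambda(x-x^0)+n\lambda\alpha\big(\Phi(\xi)-\xi\big),\qquad F_i(x)=\lambda(x-x^0)\quad(i\ge2).
$$

Then $\|F_1'-\lambda I\|\le(L-\mu)/2$ and $F_1'$ is $M$-Lipschitz, so (1) holds. If $\Phi=\nabla\phi$, then all $F_i$ are gradients, and $f_1(x)$ is computable from $\phi(\xi)$. Since $F(x)=\lambda\alpha\Phi(\xi)$, we have $x^*=x^0+\alpha y^*$. Hence $\|x^0-x^*\|\le c\theta$.

Use the master/worker protocol with the reporting order $(2,2,3,3,\dots,n,n,1)$ repeated forever. For $n=1$, only worker $1$ reports. Then $T_m=(2n-1)m$, and worker $1$ has made exactly $m$ reports by time $T_m$.

The maps $F_2,\dots,F_n$ do not depend on $\Phi$. On this schedule, a $b$-method is therefore a sequential procedure for $\Phi$. Counting the initial evaluation, $x^{T_m}$ is determined after $m+1$ rounds. Apply Proposition 7 with $\hat x_0=0$ and $\hat x_{m+1}=(x^{T_m}-x^0)/\alpha$. This gives

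$$
E_m\ge\|x^{T_m}-x^*\|\ge\frac\alpha2\,r_{m+2}=c\,\theta^{\,\tau_\nu^{\,m+2\nu+2}}.\qquad ∎
$$

**Proof of Corollary 4.** The claims about orders follow directly from Theorems 2 and 3. For minimization with $b=1$, fix $\theta$ small enough to respect the bound on $\|x^0-x^*\|$. Taking logarithms twice in the two theorems gives

$$
\frac{\ln\ln(1/\varepsilon)}{\ln\tau_{p-1}}-O(1)\le N(\varepsilon)\le\frac{\ln\ln(1/\varepsilon)}{\ln\tau_p}+O(1).
$$

From $\tau_p^p(\tau_p-1)=1$, the sequence $\tau_p$ decreases to $1$. Hence $\tau_p^p=1/(\tau_p-1)$ increases, so $(p-1)\ln\tau_{p-1}<p\ln\tau_p$. This gives the factor $1-1/p$.

Finally, $s=p\ln\tau_p$ satisfies $se^s=p\ln\tau_p/(\tau_p-1)\sim p$. Therefore $s\sim\ln p$. ∎

## 7. Scope

Theorem 1 is local, like the theorem it strengthens. The method of Theorem 2 needs valid constants $\mu,L,M$, and we have not analysed rounding errors. Theorem 3 concerns deterministic methods. For minimization, the exact optimal order within $[\tau_p,\tau_{p-1}]$ remains open.
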